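\documentclass[12pt]{article}
\usepackage[a4paper, margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\oT}{\overline{T}}

\title{Almost-MMS allocations with agent redundancy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feige and Grinberg proved that for every $\eps>0$, every $\rho<1$ and all large $n$, any $(1+\eps)n$ agents with additive valuations over indivisible goods include $n$ agents who can simultaneously receive a $\rho$-fraction of their $n$-maximin shares. We give a short, self-contained proof of this theorem. It takes one vertex of one linear program, makes one exchange of bundles, and then permutes the items inside a bounded number of intervals. For fixed $\rho$, the resulting threshold on $n$ is polynomial in $1/\eps$.
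\end{abstract}

\section{Introduction}

A set $M$ of $m$ indivisible goods is to be divided among agents. Agent $i$ gives each item $e$ a value $v_i(e)\ge0$, and her valuation is \textbf{additive}: a bundle $S\subseteq M$ is worth $v_i(S)=\sum_{e\in S}v_i(e)$ to her. Fairness is measured against the \textit{maximin share} of Budish~\cite{Bud11}.

\begin{definition}
The $n$-maximin share of agent $i$ is
\[
\mms(M,v_i,n)=\max_{(P_1,\dots,P_n)}\ \min_{j\in[n]}v_i(P_j),
\]
where $(P_1,\dots,P_n)$ ranges over the partitions of $M$ into $n$ bundles. A $\rho$-$\mms(n)$ allocation for a set of agents gives them disjoint bundles, with the bundle of agent $i$ worth at least $\rho\cdot\mms(M,v_i,n)$ to her.
\end{definition}

Items left over can be handed to any agent, so we do not keep track of them.

\subsection{The result, put in context}

With $n$ agents, a $\rho$-$\mms(n)$ allocation always exists for $\rho=7/9$~\cite{HZ25}, and can fail to exist for $\rho=1$~\cite{KPW18}. For large $n$ it can fail already at $\rho=1-\Omega(1/\log n)$~\cite{FG26c}. Feige and Grinberg showed that every constant $\rho<1$ is attainable if the $n$ agents may be picked from a slightly larger pool. They call the surplus \emph{agent redundancy}.

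\begin{theorem}[\cite{FG26}]\label{thm:main}
Let $\eps>0$ and $\rho<1$, and let $n$ be sufficiently large in terms of $\eps$ and $\rho$. Then among any $d\ge(1+\eps)n$ agents with additive valuations, over any number of goods, some $n$ agents have a $\rho$-$\mms(n)$ allocation.
\end{theorem}

Two later papers, by Feige and Grinberg~\cite{FG26b} and by Lin, Liu, Tao, Wu and Zhang~\cite{LLTWZ26}, prove the stronger statement in which $\eps=0$. All three proofs rely on iterative rounding, followed by a substantial construction that serves the agents whom the rounding misses.

Our contribution is a simpler proof of Theorem~\ref{thm:main}; we do not reprove the case $\eps=0$. The proof consists of a standard reduction, four short lemmas and a one-page argument that combines them. The only outside facts it needs are Dickson's lemma and the count of tight constraints at a vertex of a polytope.

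\subsection{Overview of the proof}

{\bf Head and tail items.} Scale all shares to $1$, and assume that all agents rank the items in the same order. For a large constant $q$, the items worth at least $1/q$ to an agent form her head, and the others form her tail. After rounding, head items take only a constant number $K$ of values.

{\bf Serving almost $n$ agents.} Cut the sequence of items into a few intervals, so that in each interval at least half of the agents value all items equally. These agents can leave the front of the interval to the others. This gives a factor of two to spare, so capacities need to be enforced only at positions that are powers of two. The resulting linear program has few constraints that involve several agents, and its vertices are therefore almost integral. If tails are valuable on average, the agents can form enough extra bundles to pay for the loss, and the proof ends here.

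{\bf Adding the missing bundles.} Otherwise we take one agent, the \emph{supplier}, and color the items by her $K$ rounded values. Dickson's lemma lets us trade a few allocated bundles for a larger number of bundles that suit the supplier.

{\bf Finding recipients.} The new bundles must go to distinct agents, and this is where redundancy helps. Before solving the linear program, we pick the supplier from a large class of agents who agree near the front of each interval of a second partition. Her values vary on at most $K$ of these intervals, and we can afford to keep out of the program every agent whose values vary on one of them. The agents who get bundles from the program then do not mind if the items of such an interval are permuted. So we slide the new bundles to the front, where the whole class agrees with the supplier.

\subsection{Related work}

The outline of our proof comes from~\cite{FG26}. From that paper we take the split into heads and tails, the case distinction by average tail value, cuts at quantiles of the breakpoints, and a reserve of agents with the longest heads. We also take the use of a supplier and recipients, the exchange based on Dickson's lemma, and the rule that selects the supplier by minimizing $h_i/q+T_i$. The grouping in Lemma~\ref{lem:exchange} is of the same kind as the block-matchings of~\cite{FG26b}.

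Lin et al.~\cite{LLTWZ26} also merge small items, group agents by their values at checkpoints, and cap the requests for early positions in intervals on which most agents are indifferent. They use the last two devices after a dual analysis has isolated a prefix of valuable items, and use iterative rounding for the remaining case. Ezra and Garbuz~\cite{EG26} earlier served almost all agents by rounding a linear program on ordered instances. The ordering reduction is due to Bouveret and Lema\^itre~\cite{BL16}. Bag filling (see~\cite{GHSSY18}) and counting the fractional variables at a vertex (see~\cite{LST90}) are standard.

Two changes account for the simplification. First, Lemma~\ref{lem:partial} handles heads and tails together with a single vertex, so neither iterative rounding nor duality is needed. Second, we fix the supplier first and restrict the other agents to suit her. The exchange can then be made on actual items, and one permutation makes its output acceptable to the recipients. This replaces the saved items, protected prefixes, search over scales and slackness estimates of~\cite{FG26}.

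\subsection{Technical details}

Section~\ref{sec:partial} contains the linear program. Section~\ref{sec:large} normalizes the instance and settles the large tail case, and Section~\ref{sec:small} settles the small tail case. Appendix~\ref{app:const} bounds the threshold on $n$; it is not needed for Theorem~\ref{thm:main}. We write $\log$ for $\log_2$.

\section{Serving almost all agents}\label{sec:partial}

We identify $M$ with $[m]$.

\begin{definition}
A valuation $u$ is \textbf{ordered} if $u(1)\ge\dots\ge u(m)$. A \textbf{breakpoint} of $u$ is an item $e<m$ with $u(e)>u(e+1)$. We say that $u$ is \textbf{flat} on an interval $I$ of items if it is constant on $I$, and that it \textbf{varies} on $I$ otherwise. By $I[\ell]$ we denote the first $\ell$ items of $I$, or all of $I$ if $\ell\ge|I|$.
\end{definition}

\begin{lemma}[Intervals]\label{lem:intervals}
Consider $p$ ordered valuations with at most $k$ breakpoints each, and let $s>0$. Then $[m]$ can be cut into at most $kp/s+1$ intervals, on each of which at most $s$ of the valuations vary.
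\end{lemma}
\begin{proof}
Cut from left to right, making each interval as long as the condition allows. A single item is always allowed. If $I$ is not the last interval, then more than $s$ valuations vary on $I$ together with the next item, and each of them has a breakpoint in $I$. Counted with multiplicity, there are at most $kp$ breakpoints.
\end{proof}

\begin{lemma}[Partial allocation]\label{lem:partial}
Let $V$ be a set of $p$ agents. Suppose that agent $i$ has an ordered valuation $u_i$ with at most $k$ breakpoints, and a family $\Bb_i$ of at most $p$ pairwise disjoint bundles. Then there is a set $A\subseteq V$ with
\[
|A|\ \ge\ \frac1p\sum_{i\in V}|\Bb_i|-(2k+1)(\lceil\log m\rceil+2),
\]
and there are disjoint bundles $X_i$ for $i\in A$, such that $X_i$ arises from a member of $\Bb_i$ by replacing each item with one whose $u_i$-value is at least as large.
\end{lemma}
\begin{proof}
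Lemma~\ref{lem:intervals} gives at most $2k+1$ intervals $I$ such that the set $V_I$ of agents who vary on $I$ has size at most $p/2$. Take a variable $x_{i,B}\ge0$ for each $i\in V$ and $B\in\Bb_i$, and maximize $\sum x_{i,B}$ subject to
\begin{align}
\sum_{B\in\Bb_i}x_{i,B}&\le1 &&\text{for every } i\in V,\tag{a}\label{a}\\
\sum_{i\in V}\sum_{B\in\Bb_i}x_{i,B}\,|B\cap I|&\le|I| &&\text{for every } I,\tag{b}\label{b}\\
\sum_{i\in V_I}\sum_{B\in\Bb_i}x_{i,B}\,|B\cap I[2^j]|&\le2^{j-1} &&\text{for every } I \text{ and } 0\le j\le\lceil\log m\rceil.\tag{c}\label{c}
\end{align}
Setting all variables to $1/p$ is feasible, so the optimum is at least $\frac1p\sum_i|\Bb_i|$.

Take an optimal vertex. It has at most as many positive variables as there are tight constraints among \eqref{a}--\eqref{c}. Call an agent \emph{fractional} if one of her variables lies in $(0,1)$. Every agent has at least as many positive variables as tight constraints of type \eqref{a}, and a fractional agent has strictly more. So the number of fractional agents is at most the number of constraints \eqref{b} and \eqref{c}, which is at most $(2k+1)(\lceil\log m\rceil+2)$. Set their variables to zero. What remains is a feasible choice of one bundle $B_i\in\Bb_i$ for each agent of a set $A$ of the claimed size.

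Fix an interval $I$, and call $(i,e)$ a \emph{request} if $i\in A$ and $e\in B_i\cap I$. Sort the requests with $i\in V_I$ by $e$. Suppose that the $s$-th of them is for the $\ell$-th item of $I$, and let $j\ge0$ be least with $\ell\le2^j$. By \eqref{c} we have $s\le2^{j-1}<\ell$, so we can serve this request with the $s$-th item of $I$. All other requests come from agents who are flat on $I$. They can be served by any items of $I$, and by \eqref{b} enough items remain.
\end{proof}

\section{$(1-4/q)$-MMS allocation for $n$ out of $(1+\eps)n$ agents}\label{sec:large}

Decreasing $\eps$ and ignoring surplus agents, we see that Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}[Theorem~\ref{thm:main} restated]\label{thm:restated}
Fix $\eps\in(0,1]$ and an integer $q\ge5$. If $n$ is sufficiently large, then among any $d=\lceil(1+\eps)n\rceil\le2n$ additive agents, some $n$ have a $(1-4/q)$-$\mms(n)$ allocation.
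\end{theorem}

\subsection{Head and tail items}

\begin{definition}
Item $e$ is a \textbf{head item} of agent $i$ if $v_i(e)\ge1/q$, and a \textbf{tail item} otherwise. Let $h_i$ be the number of her head items and $T_i$ the total value of her tail items. Let $\oT$ be the average of $T_i$ over all $d$ agents.
\end{definition}

It suffices to give $n$ agents disjoint bundles of value at least $1-4/q$ under the following assumption.

\begin{assumption}\label{ass}
For every agent $i$, we have $v_i(M)=n$, and her head items are partitioned into possibly empty sets $H_{i,1},\dots,H_{i,n}$ of value at most $1$ each. Moreover, all valuations are ordered, and $m\le n^2$.
\end{assumption}

Indeed, if $m<n$ then all shares are $0$ and there is nothing to prove. Otherwise, an agent with share $0$ accepts any bundle, so we may change all her item values to $1$. Now, for each agent, divide the value of every item by the value of the bundle that contains it in her maximin partition. This gives the first sentence of the assumption. A bundle of new value $\rho$ was originally worth at least $\rho$ times the agent's share.

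Next, sort the values of each agent separately, which preserves the first sentence. An allocation of the sorted instance transfers back with no loss~\cite{BL16}: for $e=1,\dots,m$, the owner of position $e$, if any, picks her best remaining item, which is worth at least her $e$-th largest value. Finally, if $m>n^2$, then the last two items are together worth at most $2n/(m-1)\le2/n<1/q$ to every agent, as we may take $n>2q$. Glue them into one tail item, which again preserves the first sentence. Sort again, and repeat until $m\le n^2$.

\medskip
Under Assumption~\ref{ass}, the head of agent $i$ is $[h_i]$, each $H_{i,j}$ has at most $q$ items, and
\begin{equation}\label{eq:tail}
\sum_{j=1}^n\bigl(1-v_i(H_{i,j})\bigr)=T_i .
\end{equation}

\begin{definition}
Let $\lambda=1-1/q$ and $0<\tau<1$. If $v_i(e)\ge\tau$, let $v_i^\tau(e)$ be $v_i(e)$ rounded down to an integer power of $\lambda$. Otherwise let $v_i^\tau(e)=0$.
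\end{definition}

The valuation $v_i^\tau$ is ordered, satisfies $v_i^\tau\le v_i$, and satisfies $v_i^\tau(e)\ge\lambda v_i(e)$ whenever $v_i(e)\ge\tau$. Its positive values lie in a list of $\lceil q\ln(1/\tau)\rceil+1$ numbers that does not depend on $i$, and this also bounds its number of breakpoints. We only use $\tau\ge1/(qn^2)$, so the loss term in Lemma~\ref{lem:partial} is always at most some $D=O(q\log^2n)$. Put
\[
K=\lceil q\ln q\rceil+1\qquad\text{and}\qquad R=\bigl\lfloor n^{1/(K+2)}\bigr\rfloor .
\]
Since $K$ is a constant, for large $n$ we have
\begin{equation}\label{eq:n1}
\eps\sqrt R/q\ \ge\ D+1 .
\end{equation}

\subsection{Tail completion and the large tail case}

\begin{lemma}[Bag filling]\label{lem:bags}
Let $\Delta_1,\dots,\Delta_b\ge0$. Suppose that each of $b$ additive agents values a set $Z$ at $\sum_j\Delta_j$ or more, and values each item of $Z$ at $1/q$ or less. Then there are disjoint sets $Z_1,\dots,Z_b\subseteq Z$, assigned to distinct agents, such that $Z_j$ is worth at least $\Delta_j-1/q$ to its agent.
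\end{lemma}
\begin{proof}
For $j=1,\dots,b$, start with $Z_j=\varnothing$ and add unused items one at a time. Stop as soon as some unserved agent values $Z_j$ at $\Delta_j-1/q$ or more, and assign it to her. Every unserved agent then values $Z_j$ at no more than $\Delta_j$. By induction, when step $j$ starts, the unused items are worth at least $\Delta_j+\dots+\Delta_b$ to every unserved agent, so the step succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restated} when $\oT\ge\sqrt R$]
Fix an agent $i$, and let $n_i=n+\lfloor\eps T_i/q\rfloor$. As $T_i\le n$, we have $n_i\le d$. Put $H_{i,j}=\varnothing$ for $n<j\le n_i$, and $\Delta_j=\lambda(1-v_i(H_{i,j}))$ for all $j\le n_i$. By \eqref{eq:tail},
\[
\sum_j\Delta_j\le\lambda(T_i+T_i/q)\le T_i .
\]
Apply Lemma~\ref{lem:bags} to her tail and $n_i$ copies of her. This gives a family $\Bb_i$ of $n_i$ disjoint bundles $H_{i,j}\cup Z_j$, each worth at least $\lambda-1/q=1-2/q$ to her.

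Let $u_i=v_i^\tau$ with $\tau=1/(qn^2)$. The items of value below $\tau$ are worth at most $1/q$ in total, so every $B\in\Bb_i$ has $u_i(B)\ge\lambda(1-3/q)\ge1-4/q$. Lemma~\ref{lem:partial}, applied to all $d$ agents, gives this value to at least $n+\eps\oT/q-1-D$ of them. By \eqref{eq:n1}, this number is at least $n$.
\end{proof}

\section{Small tail case}\label{sec:small}

\subsection{Exchanging bundles}

Dickson's lemma~\cite{Dic13} says that a set of non-negative integer vectors of a fixed dimension has finitely many coordinate-wise minimal elements. For a set $S$ of items colored with $K$ colors, let $c(S)\in\mathbb Z^K$ count its items of each color.

\begin{lemma}[Exchange]\label{lem:exchange}
There is a constant $C=C(K,q)$ with the following property. Let $H$ be a set of items colored with $K$ colors. Let $H_1,\dots,H_n$ partition $H$, and let $X_i$ for $i\in A$ be disjoint subsets of $H$, where $|A|=n-g<n$. Suppose that every $H_j$ and every $X_i$ has at most $q$ items. Then there are $A^-\subseteq A$ and $J\subseteq[n]$ with
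\[
|A^-|+g\ \le\ |J|\ \le\ Cg,
\]
and disjoint sets $Y_j\subseteq H\setminus\bigcup_{i\in A\setminus A^-}X_i$ with $c(Y_j)=c(H_j)$ for $j\in J$.
\end{lemma}
\begin{proof}
Consider the nonempty multisets of vectors from $\{-q,\dots,q\}^K$ that sum to zero. By Dickson's lemma, applied to their multiplicity vectors, only finitely many of them are minimal under inclusion. Let $C$ be the largest size of a minimal one. By removing minimal ones repeatedly, any such multiset can be split into zero-sum groups of size at most $C$.

Split in this way the zero-sum multiset that consists of $c(H_j)$ for $j\in[n]$, of $-c(X_i)$ for $i\in A$, and of $-c(\{e\})$ for each $e\in H$ that lies in no $X_i$. The \emph{gain} of a group is its number of sets $H_j$ minus its number of sets $X_i$. The gains are integers with sum $g$, so we can choose at most $g$ groups with total gain at least $g$. Let $J$ and $A^-$ index the sets $H_j$ and $X_i$ in the chosen groups. The sets $X_i$ and the single items in these groups contain, in each color, exactly as many items as $\bigcup_{j\in J}H_j$. So they can be rearranged into the sets $Y_j$.
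\end{proof}

\subsection{Supplier and recipients}

\begin{proof}[Proof of Theorem~\ref{thm:restated} when $\oT<\sqrt R$]
Let $u_i=v_i^{1/q}$. This valuation is positive exactly on $[h_i]$, and its positive values come from a common list of $K$ numbers. By Lemma~\ref{lem:intervals}, we can cut $[m]$ into at most $t=4K^2/\eps+1$ intervals, on each of which at most $\eps n/(2K)$ of the $u_i$ vary. Let $Q$ consist of the first $R$ items and the last item of every interval. Since $C$, $K$ and $t$ are constants and $R^{K+2}\le n$, for large $n$ we have
\begin{equation}\label{eq:n2}
qC\,(2q\sqrt R+D)\le R\qquad\text{and}\qquad R\,(3tR)^K\le\lfloor\eps n/2\rfloor .
\end{equation}

{\bf Selecting the agents.}
Let $U$ be a set of $\lfloor\eps n/2\rfloor$ agents with the largest $h_i$. The restriction of $u_i$ to $Q$ is determined by how many items of $Q$ take each of the $K$ positive values. So there are at most $(|Q|+1)^K\le(3tR)^K$ different restrictions. By \eqref{eq:n2}, there is a set $U_0\subseteq U$ of $R$ agents whose valuations $u_i$ coincide on $Q$. Put $w_i(e)=\min\{v_i(e),1/q\}$, and let the \emph{supplier} $r$ be an agent of $U_0$ who minimizes $w_i(M)=h_i/q+T_i$.

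Call an interval \emph{critical} if $u_r$ varies on it. There are at most $K$ critical intervals. Let $V$ be the set of agents $i\notin U$ for whom $u_i$ is flat on every critical interval. Then
\[
|V|\ \ge\ d-\frac{\eps n}2-K\cdot\frac{\eps n}{2K}\ \ge\ n,\qquad\text{and}\qquad h_i\le h_r\ \text{ for all } i\in V .
\]

{\bf Partial assignment.}
For $i\in V$, let $\Bb_i$ consist of the sets $H_{i,j}$ with $v_i(H_{i,j})\ge1-1/q$. By \eqref{eq:tail}, $n-qT_i\le|\Bb_i|\le n$. The average of $T_i$ over $V$ is at most $d\oT/n\le2\sqrt R$. So Lemma~\ref{lem:partial} gives a set $A\subseteq V$ of $n-g$ agents, with $g\le2q\sqrt R+D$, and disjoint bundles $X_i$ for $i\in A$ with
\begin{equation}\label{eq:X}
|X_i|\le q,\qquad u_i(X_i)\ge\lambda^2\ge1-2/q,\qquad X_i\subseteq[h_i]\subseteq[h_r].
\end{equation}
Here $X_i\subseteq[h_i]$ because all items of $X_i$ have positive $u_i$-value. If $g\le0$ we are done, so assume $g\ge1$.

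{\bf The exchange.}
Color $[h_r]$ by the values of $u_r$, and apply Lemma~\ref{lem:exchange} to the sets $H_{r,j}$ and $X_i$. Discard the bundles of the agents in $A^-$. We obtain new sets $Y_j$ for $j\in J$, with
\begin{equation}\label{eq:Y}
Y_j\subseteq[h_r],\qquad u_r(Y_j)\ge\lambda\,v_r(H_{r,j}).
\end{equation}
By \eqref{eq:n2}, both $|J|$ and the size of $Y=\bigcup_{j\in J}Y_j$ are at most $qCg\le R$.

{\bf Sliding to the front.}
In each critical interval $I$, take a permutation of $I$ that sends the $s$-th item of $Y\cap I$ to the $s$-th item of $I$, for every $s\le|Y\cap I|$. Apply these permutations to all the sets $X_i$ and $Y_j$, keeping their names. The sets remain disjoint. Each item of $X_i$ keeps its $u_i$-value, since $u_i$ is flat on critical intervals, so \eqref{eq:X} still holds. No item of $Y$ moves to a later position, so \eqref{eq:Y} still holds.

Now let $i\in U_0$ and $e\in Y$. If $e$ lies in a critical interval, then $e\in Q$, so $u_i(e)=u_r(e)$. Otherwise $u_r$ is flat on the interval of $e$. As $u_i$ is ordered and agrees with $u_r$ at both ends of that interval, again $u_i(e)=u_r(e)$. Hence
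\[
v_i(Y_j)\ \ge\ u_i(Y_j)\ =\ u_r(Y_j)\ \ge\ \lambda\,v_r(H_{r,j})\qquad\text{for all } i\in U_0 \text{ and } j\in J .
\]

{\bf Completing from the tail.}
The set $Z=M\setminus[h_r]$ is still unused. For $j\in J$, let $\Delta_j=1-v_r(H_{r,j})$. By the choice of $r$ and by \eqref{eq:tail}, every $i\in U_0$ satisfies
\[
w_i(Z)\ \ge\ w_i(M)-h_r/q\ \ge\ w_r(M)-h_r/q\ =\ T_r\ \ge\ \sum_{j\in J}\Delta_j .
\]
Apply Lemma~\ref{lem:bags} to any $|J|$ agents of $U_0$, with the valuations $w_i\le v_i$. The agent who is assigned $Z_j$ receives $Y_j\cup Z_j$, which is worth at least
\[
\lambda\,v_r(H_{r,j})+1-v_r(H_{r,j})-1/q\ \ge\ 1-2/q
\]
to her. The agents of $A\setminus A^-$ keep their bundles $X_i$, and none of them is in $U_0$. In total, $(n-g)-|A^-|+|J|\ge n$ agents hold disjoint bundles of value at least $1-2/q$. This completes the proof of Theorem~\ref{thm:restated}, and hence of Theorem~\ref{thm:main}.
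\end{proof}

\section{Concluding thoughts}

Redundancy plays two roles in the small tail case. It provides the idle agents of $U$, and it allows us to leave unserved both the agents who vary on a critical interval and those who lose their bundle in the exchange. Without redundancy all of these agents need bundles, and for that setting we refer to~\cite{FG26b,LLTWZ26}. It would be interesting to know whether Lemma~\ref{lem:partial} and the sliding step also shorten those proofs.

\subsubsection*{AI usage disclosure}

This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\appendix
\section{Constant estimate}\label{app:const}

The threshold on $n$ computed in~\cite{FG26} is $2^{O(q^6\log q/\eps)}$. Our proof gives a smaller one.

\begin{theorem}
Theorem~\ref{thm:restated} holds for all $n\ge(q/\eps)^{a\,q^2\log^2q}$, where $a$ is an absolute constant.
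\end{theorem}
\begin{proof}
We use the following bound~\cite[Lemma~2]{EHK18}. Take an integer matrix with $K$ rows and entries of absolute value at most $q$. If a nonzero integer vector in its kernel is not a sum of two nonzero sign-compatible integer vectors in the kernel, then its $\ell_1$-norm is at most $(2Kq+1)^K$. For the matrix whose columns are the vectors of $\{-q,\dots,q\}^K$, this shows that $C\le(2Kq+1)^K=q^{O(K)}$ in Lemma~\ref{lem:exchange}.

The size of $n$ was used only for $n>2q$, for \eqref{eq:n1} and for \eqref{eq:n2}. Since $\log n\le(K+2)\log(R+1)$, we have $D=O(qK^2\log^2(R+1))$. So \eqref{eq:n1} holds once $R\ge(q/\eps)^{O(1)}$. In that case $D\le\sqrt R$, and the first part of \eqref{eq:n2} holds once $\sqrt R\ge3q^2C$. As $n\ge R^{K+2}$, the second part holds once $R\ge(4/\eps)(3t)^K$. All these conditions follow from $R\ge(q/\eps)^{O(K)}$, and hence from $n\ge(q/\eps)^{O(K^2)}$. Finally, $K=O(q\log q)$.
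\end{proof}

\end{document}
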